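\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ts}{Ts}
\DeclareMathOperator{\tp}{Tp}
\DeclareMathOperator{\codim}{codim}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\m}{\mathfrak m}

\title{The product rule for Thom polynomials of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feh\'er and Rim\'anyi obtained the Thom series of a local algebra as a special case of a product rule, which compares the Thom polynomials of two germs $f\times\xi$ and $f$. Their rule contains an undetermined constant, and it assumes that $\xi$ can be cancelled from degenerations. We compute the constant. We prove the rule without the cancellation assumption, for all finite germs $f$ and $\xi$, once the relative dimension of $f$ exceeds an explicit bound. It follows that for every finite dimensional local algebra $Q$ and every finite dimensional monomial algebra $R$, the Thom series of $Q\otimes R$ determines the Thom polynomials of all singularities with local algebra $Q$. We also show that the cancellation assumption is false in general.
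\end{abstract}

\maketitle

\section{Introduction}

The locus where a sufficiently generic holomorphic map has a prescribed singularity represents a cohomology class. This class is a universal polynomial in the Chern classes $c_i$ of the map, called the Thom polynomial of the singularity. A finite contact singularity $(\C^n,0)\to(\C^{n+k},0)$ is determined by its local algebra $Q$. Feh\'er and Rim\'anyi discovered that the Thom polynomials belonging to one algebra and different $k$ are specializations of a single power series $\ts_Q$ \cite[Theorem 4.1]{FR07}.

This is a special case of their product rule \cite[Theorem 5.1]{FR07}. Let $\xi$ be a germ with symmetries, and let $c(\xi)$ be its equivariant Chern class. The rule says that the part of $\tp(f\times\xi)\big(c\cdot c(\xi)\big)$ of degree at most $\codim f$ in the $c_i$ is a constant times $\tp(f)$, provided that for all germs $g$
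\begin{equation}\label{cancel}
g\times\xi\in\overline{\K(f\times\xi)}\quad\Longrightarrow\quad g\in\overline{\K f}.
\end{equation}
Here $\K$ is the contact group. Thom series come from the germ $\xi:\C^0\to\C^1$, and this case is now well understood. The series exists for every $Q$ \cite{FR12}, and there are localization and residue formulas for it \cite{BSz,FR12,Kaz}. An analogue for function singularities is developed in \cite{FM}. For a general singular $\xi$, as far as we know, neither the constant nor the validity of \eqref{cancel} has been determined.

We show that the constant is an explicit product of Euler classes. We also show that the rule holds without \eqref{cancel} as soon as $k\geq(\dim Q)^3$, whatever the finite germ $\xi$ is (Theorem~\ref{main}). A lower bound on $k$ is no restriction for Thom series. Hence all Thom polynomials of $Q$, in all relative dimensions, can be recovered from the Thom series of $Q\otimes R$ for any monomial algebra $R$ (Theorem~\ref{series}). The theorem of \cite{FR07,FR12} is the case $R=\C$. For example, if $\xi(y)=y^2$, $\dim Q=\delta$, $k\geq\delta^3$, and $f$ has codimension $l$, then
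\[
\tp(f\times\xi)\Big(c\cdot\frac{1+2\alpha}{1+\alpha}\Big)
=(-1)^{l+k}\,2^{\delta-1}\alpha^{l+k+\delta}\,\tp(f)+\text{lower powers of }\alpha .
\]

These results cannot be obtained by verifying \eqref{cancel}. In Section~\ref{sec:example} we construct an algebra $Q$ and a monomial germ $\xi$ for which \eqref{cancel} fails in every relative dimension. What we prove instead is that, for large $k$, the germs violating \eqref{cancel} form a set of larger codimension than $\K f$. The same construction shows that this statement needs a lower bound on $k$.

\section{Thom polynomials of product singularities}\label{sec:rule}

Cohomology has rational coefficients. Let $\OO_n$ be the ring of function germs on $(\C^n,0)$, let $\m$ be its maximal ideal, and let $\E(n,m)=\m^{\oplus m}$. The components of $g\in\E(n,m)$ generate an ideal $I_g$. We write $Q_g=\OO_n/I_g$ for the local algebra, $\m_g$ for its maximal ideal, and $\delta(g)=\dim Q_g$. The germ is \emph{finite} if $\delta(g)<\infty$. Two finite germs in $\E(n,m)$ are contact equivalent exactly when their local algebras are isomorphic \cite{Mat}.

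The Jacobian matrix $dg$ defines two modules
\[
T^1_g=\operatorname{coker}\big(Q_g^{\oplus n}\to Q_g^{\oplus m}\big),\qquad
N_g=\operatorname{coker}\big(\m_g^{\oplus n}\to \m_g^{\oplus m}\big).
\]
The tangent space of the orbit $\K g$ is the $\OO_n$-module $T_g=dg\cdot\m^{\oplus n}+I_g^{\oplus m}$. Thus $N_g$ is the normal space of the orbit, and $\codim g=\dim N_g$. We put $\tau(g)=\dim T^1_g$.

The Thom polynomial $\tp(g)$ of a finite germ is the $GL(n)\times GL(m)$-equivariant class of $\overline{\K g}$ in a jet space of high order. It is a polynomial in the quotient Chern classes $c_i$, and this polynomial depends only on $Q_g$ and $m-n$; see \cite{FR12}.

\smallskip

Now fix finite germs $f\in\E(n,m)$ and $\xi\in\E(a,b)$, in variables $x$ and $y$ respectively. We use the notation
\begin{gather*}
Q=Q_f,\qquad R=Q_\xi,\qquad \delta=\dim Q,\qquad r=\dim R,\\
k=m-n,\qquad l=\codim f,\qquad l^\sharp=\codim(f\times\xi).
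\end{gather*}
Let a torus $H$ act on $\C^a$ and $\C^b$ by representations $\lambda_0$ and $\lambda_1$ for which $\xi$ is equivariant. (A compact symmetry group can be replaced by its maximal torus.) Then $\m_\xi$, $T^1_\xi$ and $N_\xi$ are representations of $H$, and they have Euler classes $e(\cdot)\in H^*(BH)$. Put $c=1+c_1+c_2+\ldots$ and $c(\xi)=c(\lambda_1)/c(\lambda_0)$, and write
\[
\tp(f\times\xi)\big(c\cdot c(\xi)\big)=X_0+X_1+\ldots+X_{l^\sharp}.
\]
Here $X_i$ has coefficients in $H^*(BH)$ and is homogeneous of degree $i$ in the variables $c_j$, where $\deg c_j=j$.

\begin{theorem}\label{main}
Let $f$ and $\xi$ be finite germs, and let
\[
\kappa=e(\m_\xi)^{\,l+k}\cdot e(T^1_\xi)^{\,\delta-1}\cdot e(N_\xi).
\]
The product rule
\begin{equation}\label{rule}
X_i=0\ \text{ for } i<l,\qquad X_l=\kappa\cdot\tp(f)
\end{equation}
holds in each of the following cases.
\begin{description}
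\item[A] $k\geq\delta^3$, or $k>\binom{\delta}{2}+a\delta$.
\item[B] $k$ is arbitrary, and for some $p$ with $\m_f^p=0$ all components of $\xi$ vanish to order at least $p$.
\end{description}
Without assuming {\bf A} or {\bf B}, we have $X_i=0$ for $i<l-a\delta$, and \eqref{rule} holds after restriction to the open set $\{g:\delta(g)\leq\delta\}$.
\end{theorem}

The proof occupies Sections~\ref{sec:const} and~\ref{sec:comp}. It uses Horst's cancellation theorem \cite{Hor}: \emph{if $Q$, $Q'$, $R$ are finite dimensional commutative local $\C$-algebras and $Q\otimes R\cong Q'\otimes R$, then $Q\cong Q'$.} We also need two elementary lemmas. The first is the observation behind Damon's partial resolution, cf.~\cite[Section 4]{FR12}.

\begin{lemma}\label{relations}
Let $F\in\E(n,m)$ be finite, and let $z_1,\ldots,z_n$ generate $\m_F$. If $G\in\E(n,m)$ satisfies $G(z)=0$ in $Q_F$, then $G\in\overline{\K F}$.
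\end{lemma}

\begin{proof}
Let $I$ be the kernel of the surjection $\OO_n\to Q_F$ given by $z$. Two such surjections differ by a coordinate change, so $I$ has $m$ generators. Hence a general element of the linear space $I^{\oplus m}$ generates $I$, and so lies in $\K F$. This linear space contains $G$.
\end{proof}

\begin{lemma}\label{trace}
Let $g_s=g+s\dot g+\ldots$ be a holomorphic family of finite germs in $\E(n,m)$ with $\delta(g_s)$ constant. If $\dot g\equiv dg\cdot v$ modulo $I_g$ for some $v\in\OO_n^{\oplus n}$, then $v(0)=0$.
\end{lemma}

\begin{proof}
The algebras $Q_{g_s}$ form a vector bundle. Multiplication by $x_i$ is nilpotent on it, so its trace is $0$. Modulo $s^2$ the ideal of $g_s$ is the ideal of $g(x+sv)$. Hence modulo $s^2$ the family is isomorphic to $Q_g[s]/(s^2)$, with $x_i$ corresponding to $x_i-sv_i$. The trace of this element is $-s\,\delta(g)\,v_i(0)$.
\end{proof}

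For a constant family this is the classical fact that the kernel of $dg$ on $Q_g^{\oplus n}$ lies in $\m_g^{\oplus n}$. The kernel is the space of derivations of $Q_g$. If $\gamma(Q_g)$ denotes its dimension, then $\gamma(Q_g)\leq(\delta(g)-1)^2$, and we get the known formulas (cf.~\cite{KR})
\begin{equation}\label{codim}
\codim g=(m-n)(\delta(g)-1)+\gamma(Q_g),\qquad \tau(g)=\codim g+m-n .
\end{equation}
The local algebra of $g\times\xi$ is $Q_g\otimes R$. Its maximal ideal can be written both as $\m_g\oplus(Q_g\otimes\m_\xi)$ and as $\m_\xi\oplus(\m_g\otimes R)$. The Jacobian matrix is block diagonal, so
\begin{align}
T^1_{g\times\xi}&=(T^1_g\otimes R)\oplus(Q_g\otimes T^1_\xi),\label{T1}\\
N_{g\times\xi}&=N_g\oplus(T^1_g\otimes\m_\xi)\oplus N_\xi\oplus(\m_g\otimes T^1_\xi).\label{normal}
\end{align}
In \eqref{normal} the first two summands come from the first $m$ target coordinates, and the other two come from the last $b$.

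\section{The constant $\kappa$}\label{sec:const}

By a trivial unfolding of $f$ we may assume $n\geq l^\sharp$. Then $c_1,\ldots,c_{l^\sharp}$ are algebraically independent in $H^*(B\Gamma)$, where $\Gamma=GL(n)\times GL(m)$. In this section and the next we replace germs by their jets of a fixed order $\nu>r(\delta r+1)^n$, and we regard jets as polynomial maps. Consider
\[
j:\E(n,m)\to\E(n+a,m+b),\qquad j(g)=g\times\xi .
\]
This is a $\Gamma\times H$-equivariant embedding onto an affine subspace, where $H$ acts trivially on the source. Put
\[
\eta_0=\K f,\quad \eta=\overline{\eta_0},\quad
\eta_0^\sharp=\K(f\times\xi),\quad \eta^\sharp=\overline{\eta_0^\sharp},\quad
S=j^{-1}(\eta^\sharp).
\]
The set $S$ is contact invariant. By Horst's theorem $j^{-1}(\eta_0^\sharp)=\eta_0$. Hence $\eta_0$ is open in $S$, and $\eta$ is an irreducible component of $S$. Condition \eqref{cancel} says that it is the only one.

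The next proposition refines the comparison of Euler classes in \cite[Section 3]{FR07}. We work with classes supported on $S$, so the normal Euler class of $\eta_0$ is allowed to vanish.

\begin{proposition}\label{const}
Let $V\subset\E(n,m)$ be a contact invariant Zariski open set containing $f$.
\begin{enumerate}
\item[(i)] On $V$ we have $X_i=0$ for $i<\codim(S\cap V)$.
\item[(ii)] If all components of $S\cap V$ other than $\eta\cap V$ have codimension greater than $l$, then \eqref{rule} holds on $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\sum X_i=j^*[\eta^\sharp]$. On $V$ this class is the push-forward of the refined pull-back \cite[Section 6.2]{Ful}, taken in equivariant Chow groups \cite{EG}:
\[
j^![\eta^\sharp]\in A_*^{\Gamma\times H}(S\cap V)=A_*^{\Gamma}(S\cap V)\otimes H^*(BH).
\]
The group $A_d^\Gamma(S\cap V)$ vanishes for $d>\dim(S\cap V)$, which proves (i). For $d=\dim(S\cap V)$ it is freely generated by the components of dimension $d$. So in case (ii) we have $X_l=\kappa'\tp(f)$ on $V$, where $\kappa'\in H^*(BH)$ is the coefficient of $[\eta\cap V]$ in $j^![\eta^\sharp]$.

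To find $\kappa'$ we may forget the action of $\Gamma$ and restrict to the open subset $\eta_0$ of $S$. By \eqref{normal} the map $N_g\to N_{g\times\xi}$ is injective for $g\in\eta_0$. Hence the scheme $j^{-1}(\eta_0^\sharp)$ is the smooth variety $\eta_0$. The excess intersection formula \cite[Section 6.3]{Ful} gives $j^![\eta^\sharp_0]=e(E)\cap[\eta_0]$, where $E$ is the bundle with fibers $N_{g\times\xi}/N_g$. Therefore $\kappa'$ is the Euler class of the representation
\[
N_{f\times\xi}/N_f=(T^1_f\otimes\m_\xi)\oplus N_\xi\oplus(\m_f\otimes T^1_\xi).
\]
The spaces $T^1_f$ and $\m_f$ are trivial representations of dimensions $l+k$ and $\delta-1$. Thus $\kappa'=\kappa$.
\end{proof}

In particular, the constant in \cite[Theorem 5.1]{FR07} equals $\kappa$ in every relative dimension.

\section{The components of $j^{-1}(\eta^\sharp)$}\label{sec:comp}

Tangent spaces of contact orbits are modules, and so are their limits. A limit which contains the tangent space of a component of $S$ therefore contains its multiples by all functions of $y$. This bounds the dimension of the component. The following proof is modelled on Whitney's treatment of limits of tangent spaces \cite{Whi}.

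\begin{proposition}\label{components}
Let $W$ be an irreducible component of $S$, of codimension $q$.
\begin{enumerate}
\item[(i)] We have $q\geq l-a\delta$.
\item[(ii)] If $W\neq\eta$ and $W$ contains a germ $g$ with $\delta(g)\leq\delta$, then $q>l$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a family.} Adding terms of order at least $p=\delta r+1$ does not change the ideal of a germ in $\eta_0^\sharp$. Hence this operation preserves $\eta^\sharp$, $S$ and $W$. As $W$ is a cone, it contains $(x_1^p,\ldots,x_n^p,0,\ldots,0)$. So the general element of $W$ is finite, with local algebra of dimension at most $p^n$.

There are a polydisc $U$ in the smooth part of $W$, on which $\delta(w)$ takes its generic value, and a holomorphic family $F=F_{w,t}$, defined for $w\in U$ and small $t$, such that
\[
F_{w,0}=w\times\xi,\qquad F_{w,t}\in\eta_0^\sharp\ \text{ for }t\neq0 .
\]
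To see this, resolve $\eta^\sharp\times\C$ so that the preimages of $j(W)\times0$ and of $(\eta^\sharp\setminus\eta_0^\sharp)\times\C$ are divisors. Let $D$ be a component of the first divisor which dominates $W$. Near a general point of $D$ the union of the two divisors coincides with $D$, and $D\to W$ is a submersion. Take a local section of $D\to W$ and extend it along a coordinate $t$ transversal to $D$.

\emph{Step 2: the inequalities.} Let $w_i$ be coordinates on $U$. Consider the submodule
\[
M_{w,t}=T_F+\sum_i\OO_{n+a}\cdot\partial F/\partial w_i\ \subset\ \E(n+a,m+b).
\]
For $t\neq0$ it equals $T_F$. By \eqref{normal} its codimension is then
\begin{equation}\label{lsharp}
l^\sharp=l+(r-1)(l+k)+\codim\xi+(\delta-1)\tau(\xi).
\end{equation}
The image of the tangent space $T_wW$ in $N_w$ has codimension $q$. By Lemma~\ref{trace} this image injects into $T^1_w$, where it has codimension $q+k$ by \eqref{codim}. The module $M_{w,0}$ contains $T_{w\times\xi}$ and the products of $T_wW$ with all functions of $y$. So the first two summands in \eqref{normal} contribute at most $q+(r-1)(q+k)$ to its codimension, and semicontinuity gives
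\begin{equation}\label{ineq}
l^\sharp\leq\codim M_{w,0}\leq q+(r-1)(q+k)+\codim\xi+(\delta(w)-1)\tau(\xi).
\end{equation}

Fix $w$, and let $I_*$ and $M_*$ be the limits of $I_{F_{w,t}}$ and $M_{w,t}$ as $t\to0$, taken in Grassmannians. Then $I_*$ has colength $\delta r$ and $M_*$ has codimension $l^\sharp$. Moreover $M_*$ contains $M_{w,0}$ and $I_*^{\oplus(m+b)}$. Hence
\[
l^\sharp\leq q+(r-1)(q+k)+b(\delta r-1).
\]
By \eqref{codim} the last two terms of \eqref{lsharp} add up to at least $(b-a)(\delta r-1)$. Thus $r(l-q)\leq a(\delta r-1)$, which proves (i).

Every $g\in S$ satisfies $\delta(g)r\geq\delta r$, by semicontinuity. So in case (ii) we have $\delta(w)=\delta$ on $U$, and \eqref{lsharp} and \eqref{ineq} give $q\geq l$. From now on suppose that $q=l$. We will deduce that $W=\eta$.

\emph{Step 3: the last $b$ components.} Write $F=(F',F'')$ for the first $m$ and the last $b$ components. We claim that the family can be chosen with $F''=\xi$.

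Let $T''_w$ be the projection of $T_{w\times\xi}$ to $\E(n+a,b)$. Its codimension is constant on $U$. After shrinking $U$ we can choose a linear subspace $C$ complementary to all the $T''_w$. Fix $w_0\in U$ and consider the map
\[
\K\to\E(n+a,b)/C,\qquad h\mapsto (h\cdot F_{w,t})''-\xi .
\]
For $(w,t)=(w_0,0)$ it is a submersion at $h=1$. Restrict it to a submanifold through $1$ on which it is a local isomorphism. The implicit function theorem gives a unique holomorphic zero $h(w,t)$ near $1$, and by uniqueness $h(w,0)=1$. Replacing $F$ by $h(w,t)\cdot F$, we may assume that $F''-\xi\in C$. Step 2 applies to the new family too.

Suppose that $F''\neq\xi$. Then $F''=\xi+t^\beta A_{w,t}$, where $\beta\geq1$, $A$ is holomorphic with values in $C$, and $A_{w,0}\neq0$ for some $w$. Fix this $w$. The module $M_{w,t}$ is the image of the linear map of jet spaces
\[
(\varphi_i,u,v,B)\mapsto\sum_i\varphi_i\,\partial F/\partial w_i+d_xF\cdot u+d_yF\cdot v+B\cdot F .
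\]
Here the $\varphi_i$ are functions, $u$ and $v$ have entries in $\m$, and $B$ is a matrix of functions. Equality holds in \eqref{ineq}, so this map has constant rank near $t=0$. Its image contains $\partial F/\partial t$ for $t\neq0$. Hence $\partial F/\partial t$ has a preimage which is holomorphic at $t=0$. In the last $b$ components, with $B''$ denoting the last $b$ rows of $B$, we get
\begin{equation}\label{congr}
\beta t^{\beta-1}A_{w,0}\equiv d\xi\cdot v+B''\cdot F\pmod{t^\beta}.
\end{equation}

Put $\Lambda=\C[t]/(t^\beta)$. The algebras $Q_{F_{w,t}}$ form a vector bundle of rank $\delta r$, also at $t=0$. Its restriction $\mathcal A$ to $\Lambda$ is an algebra over $R\otimes\Lambda$, because $F''\equiv\xi$ modulo $t^\beta$. Lift a basis of $Q_w$ to elements $1,e_2,\ldots,e_\delta$ with $e_i\in\m$. They generate $\mathcal A$ over $R\otimes\Lambda$ by Nakayama's lemma, and by counting dimensions they form a basis. Therefore the cokernel of
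\[
d\xi:(\m\mathcal A)^{\oplus a}\to(\m\mathcal A)^{\oplus b}
\]
is the free $\Lambda$-module $\big(N_\xi\oplus(T^1_\xi)^{\oplus(\delta-1)}\big)\otimes\Lambda$. Its reduction modulo $t$ is $\E(n+a,b)/T''_w\cong C$. By \eqref{congr} the element $t^{\beta-1}A_{w,0}$ vanishes in this free module, so $A_{w,0}=0$. This contradiction proves the claim.

\emph{Step 4: the first $m$ components.} Now $F=(F',\xi)$. Put $G_{w,t}(x)=F'(x,0)$. Then $G_{w,0}=w$, so $\delta(G)\leq\delta$ for small $t$. The $R$-module $Q_F$ has dimension $\delta r$, and $Q_F/\m_\xi Q_F=Q_G$. Hence $Q_F$ is free over $R$, and $\delta(G)=\delta$.

Let $t\neq0$, and let $\partial$ be one of $\partial/\partial w_i$ and $\partial/\partial t$. Since $\partial F\in T_F$, we have
\[
\partial F\equiv d_xF\cdot u+d_yF\cdot v\pmod{I_F},
\]
where $u$ and $v$ have entries in $\m$. The last $b$ components say that $d\xi\cdot v=0$ over $Q_F$. The kernel of $d\xi$ over $R$ lies in $\m_\xi^{\oplus a}$ and $Q_F$ is free, so the entries of $v$ lie in $\m_\xi Q_F$. Setting $y=0$ we obtain $\partial G\in T_G$.

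Mather's lemma \cite[Lemma 3.1]{Mat} says that a connected submanifold lies in a single orbit if it is everywhere tangent to the orbits and the orbit dimension is constant along it. So $G_{w,t}$ lies in one contact orbit $\Omega$ for $(w,t)$ in some nonempty open set. By analytic continuation $G_{w,t}\in\overline\Omega$ for all $(w,t)$. Hence $W\subset\overline\Omega$.

The Jacobian matrix of $F$ is block triangular. Over $Q_F$ the cokernel of $d\xi$ has dimension $\delta\tau(\xi)$, and the cokernel of $d_xF'$ is an $R$-module with $\tau(G)$ generators. For $t\neq0$, formula \eqref{T1} now gives
\[
r\tau(f)+\delta\tau(\xi)=\tau(F)\leq r\tau(G)+\delta\tau(\xi).
\]
Thus $\codim\Omega\geq l=\codim W$, and so $W=\overline\Omega$. For $G\in\Omega$ the orbit of $G\times\xi$ lies in $\eta^\sharp$, and by \eqref{normal} it has codimension $l^\sharp$. Hence it is $\eta_0^\sharp$. Horst's theorem gives $\Omega=\eta_0$, that is, $W=\eta$.
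\end{proof}

It remains to treat the closed subset $S_>=\{g\in S:\delta(g)>\delta\}$. Its codimension grows with $k$ faster than $l$ does.

\begin{proposition}\label{growth}
In case {\bf A} we have $\codim S_>>l$.
\end{proposition}

\begin{proof}
A local algebra of dimension $\mu+1$ is presented by its multiplication table, with $\mu$ generators and $\binom{\mu+1}2$ relations. The minimal number of relations minus the number of generators does not depend on the presentation. Hence an ideal of colength $\mu+1$ in $\OO_n$ is generated by $n+\binom\mu2$ elements.

Fix $n$, $Q$ and $\xi$, and put $k_0=\binom\delta2$. The algebra $Q$ occurs for every $k\geq k_0$. Write $l(k)$, $S_>(k)$ and $q(k)=\codim S_>(k)$ for the corresponding objects. We claim that
\begin{equation}\label{slope}
q(k+1)\geq q(k)+\delta\qquad\text{for }k\geq k_0 .
\end{equation}
Let $m=n+k$, and let $\pi$ delete the $(m+1)$-st component of a germ. By Lemma~\ref{relations} it maps $\eta^\sharp(k+1)$ into $\eta^\sharp(k)$. Hence it maps $S_>(k+1)$ into $S_>(k)$.

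Choose a chain of ideals $\m=J_1\supset J_2\supset\ldots\supset\m^{\nu+1}$ with one-dimensional quotients. For $g\in S_>(k+1)$ one of the ideals $I_g+J_i$ has colength exactly $\delta+1$. This ideal has $m$ generators. So $(I_g+J_i)/J_i$ is generated by $m$ general linear combinations of the components of $g$. Since $S_>(k+1)$ is $GL(m+1)$-invariant, it has a dense constructible subset on which, for some $i$, the ideal $I_{\pi g}+J_i$ has colength $\delta+1$ and contains $g_{m+1}$. On this subset each fiber of $\pi$ lies in finitely many linear subspaces of codimension $\delta$ in $\m$. This proves \eqref{slope}.

We have $l(k+1)=l(k)+\delta-1$. Also $q(k_0)\geq0$, and $q(k_0)\geq l(k_0)-a\delta$ by Proposition~\ref{components}(i). Therefore
\[
q(k)-l(k)\geq k-k_0-\min\big(a\delta,\ l(k_0)\big).
\]
Finally $k_0+l(k_0)\leq\binom\delta2\delta+(\delta-1)^2<\delta^3$ by \eqref{codim}. So the right hand side is positive in case {\bf A}.
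\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The last sentence of the theorem follows from Propositions~\ref{const} and~\ref{components}. In case {\bf A}, Propositions~\ref{components}(ii) and~\ref{growth} show that all components of $S$ other than $\eta$ have codimension greater than $l$. So Proposition~\ref{const}(ii) applies with $V=\E(n,m)$.

In case {\bf B} we show that $S=\eta$. The map $\rho(F)=F'(x,0)$ is a left inverse of $j$, so it is enough to prove $\rho(\eta^\sharp)\subset\eta$. The germs $F=B\cdot(f(u),\xi(v))$ are dense in $\eta^\sharp$, where $B$ is an invertible matrix of functions, $(u,v)$ is a coordinate change, and $u_0=u(x,0)$ is invertible. The algebra $\OO_n/(f\circ u_0)$ is isomorphic to $Q$, and $\m^p$ vanishes in it. Hence $\xi(v(x,0))$ and $\rho(F)$ vanish in it. By Lemma~\ref{relations} we have $\rho(F)\in\eta$.
\end{proof}

\section{Thom series}\label{sec:series}

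The Thom series $\ts_Q$ is a formal power series in variables $d_i$, $i\in\Z$. It has degree $\gamma(Q)-\delta+1$, and each of its terms has $\delta-1$ factors. The substitution $d_i=c_{i+k+1}$ turns it into the Thom polynomial of any germ with local algebra $Q$ and relative dimension $k$ \cite{FR07,FR12}.

The constant $\kappa$ is nonzero for every $f$ if $\m_\xi$, $T^1_\xi$ and $N_\xi$ have no zero weights. This is the case for every finite dimensional monomial algebra $R$. Indeed, let the components of $\xi$ be monomial generators of the ideal, and let $H$ be the diagonal torus of $GL(a)$. A vector of weight zero in the $i$-th copy of $R$ in $R^{\oplus b}$ is then a multiple of the monomial $\xi_i$, which vanishes in $R$. Clearly $\m_\xi$ has no zero weight either.

\begin{theorem}\label{series}
Let $R=Q_\xi$, where $\m_\xi$, $T^1_\xi$ and $N_\xi$ have no zero weights; for example, let $R$ be a monomial algebra. Let $f$ be any finite germ, with local algebra $Q$, relative dimension $k$ and codimension $l$. Choose $K\geq\max(k,\delta^3)$, and substitute
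\[
d_i=c^\sharp_{i+K+b-a+1},\qquad\text{where}\quad c^\sharp=c\cdot c(\xi)\cdot(1+z)^{K-k},
\]
into $\ts_{Q\otimes R}$. In the coefficient of $z^{(K-k)(\delta-1)}$, the part of degree $l$ in the $c_i$ is
\[
e(\m_\xi)^{K\delta+\gamma(Q)}\,e(T^1_\xi)^{\delta-1}\,e(N_\xi)\cdot\tp(f),
\]
a nonzero multiple of $\tp(f)$. In particular, $\ts_{Q\otimes R}=\ts_{Q'\otimes R}$ implies $\ts_Q=\ts_{Q'}$.
\end{theorem}

\begin{proof}
Let $f_K$ be the product of $f$ and $\C^0\to\C^{K-k}$. Apply case {\bf A} of Theorem~\ref{main} to $f_K\times\xi$. It shows that the part of total degree $l+(K-k)(\delta-1)$ in $z$ and the $c_i$ is the displayed product of Euler classes times $\tp(f_K)\big(c\cdot(1+z)^{K-k}\big)$. Now apply case {\bf B} to $f$ and $\C^0\to\C^{K-k}$ with the scalar action. Its constant is $z^{(K-k)(\delta-1)}$, which gives the formula.

For the last statement, note that $\ts_{Q\otimes R}$ is nonzero, since the class of a nonempty cone is nonzero. Its degree and number of factors determine $\delta r$ and $\gamma(Q\otimes R)=r\gamma(Q)+\delta\gamma(R)$. Hence they determine $\delta$ and $\gamma(Q)$, and the formula recovers all Thom polynomials of $Q$.
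\end{proof}

\begin{example}
Let $\xi(y)=y^r$, with source weight $\alpha$. The weights of $\m_\xi$ are $-\alpha,\ldots,-(r-1)\alpha$. Those of $T^1_\xi$ are $2\alpha,\ldots,r\alpha$, and those of $N_\xi$ are $\alpha,\ldots,(r-1)\alpha$. With $\tau=l+k$ we get
\[
\kappa=(-1)^{(r-1)\tau}\,\big((r-1)!\big)^{\tau+1}\,(r!)^{\delta-1}\,\alpha^{(r-1)(\tau+\delta)} .
\]
The Thom polynomial of $(x^3,y^2)$ is
\[
2\big(c_1c_2^3-c_1^2c_2c_3+c_2^2c_3+c_1c_3^2-2c_1c_2c_4+c_3c_4-c_2c_5\big),
\]
see \cite[Example 5.2]{FR07}. Either factor can play the role of $\xi$. For $r=2$ our formula gives the leading term $4\alpha^5(c_1^2+c_2)$, which was found there by direct expansion. For $r=3$ it gives $24\alpha^6c_1$, which also agrees with direct expansion.
\end{example}

\section{Failure of cancellation}\label{sec:example}

For modules, an example of Carlson shows that a common direct summand cannot be cancelled from a degeneration; see \cite{Rie}. Here is a counterpart for singularities. It is modelled on a familiar instance of P\'olya's positivity theorem: $A^2+AB+B^2$ does not dominate $2AB$ coefficientwise, but it does after both are multiplied by $A+B$.

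\begin{theorem}\label{counter}
For every $k\geq0$ there are an integer $n$, finite germs $f,g\in\E(n,n+k)$, and a finite monomial germ $\xi$, such that
\[
g\times\xi\in\overline{\K(f\times\xi)}\qquad\text{and}\qquad\codim g<\codim f .
\]
\end{theorem}

\begin{proof}
Put $p=100(k+3)$, $P=10^p$ and $N=10P$. Below, $i$ runs from $1$ to $p$ and $h$ runs from $1$ to $2p+2$. Let $\lambda$ and $\mu$ be general linear forms. We will choose an integer $d$, and then let $L\to\infty$. Define
\begin{align*}
\xi(y,s)&=\big(y_i^{10},\ sy_i,\ s^{N+1}\big),\\
\phi(z)&=\big(z_i^{10}\big),\\
\psi(w,u)&=\big(w^{2N}-u^{2N},\ u^L\big),\\
\zeta(y,s)&=\big(y_i^{10}-sy_i,\ s\lambda(y)-s^{N+1}\big),\\
g_0(y,s,y',s')&=\big(y_i^{10}-(s+s')y_i,\ s\lambda(y)-s^{N+1},\ \zeta(y',s')\big),\\
\beta(t,u)&=\big(t_h^{2N}-u^dt_h,\ u^L-u^d\mu(t)\big).
\end{align*}
Let $g$ be $g_0\times\beta$ followed by $k$ zero components. Let $f$ be $\phi\times\psi$ followed by $k$ zero components, trivially unfolded so that it has as many variables as $g$.

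\smallskip
\emph{The degeneration.} Let $D=Q_\phi$, with generators $z_i$. Denote the generators of $R=Q_\xi$ by $v_i$ and $\sigma$. Let $E$ be the direct product of $2N$ copies of $D\otimes R$, indexed by the pairs $(\omega,1)$ and $(\omega,2)$ with $\omega^N=1$. Define elements of $E$ by the table
\[
\begin{array}{c|cccccc}
 & y_i & s & y_i' & s' & y_i'' & s''\\ \hline
(\omega,1) & 0 & \omega & v_i & \sigma & z_i & 0\\
(\omega,2) & v_i & \sigma & z_i & 0 & 0 & \omega
\end{array}
\]
These elements separate the $2N$ maximal ideals and generate each factor. So they generate $E$.

Let $B=D\otimes R\otimes\C[u,w]/(w^{2N}-u^{2N})$. The local algebra of $f\times\xi$ is $B/(u^L)$. Restriction to the $2N$ lines of $w^{2N}=u^{2N}$ embeds $B$ in $E[u]$. By Lagrange interpolation the image contains $u^{2N-1}E[u]$. Multiply all elements of the table by $u^{2N}$, keeping their names. They now lie in $uB$, and they satisfy
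\begin{gather*}
y_i^{10}=(y_i')^{10}=(y_i'')^{10}=sy_i=s'y_i=s'y_i'=s''y_i''=(s')^{N+1}=0,\\
(s'')^{N+1}=u^{2N^2}s'',\qquad s^{N+1}=s\big(u^{2N^2}-(s'')^N\big).
\end{gather*}
Let $t_1,\ldots,t_{2p+2}$ be the elements $z_i,v_i,\sigma,w$ of $B$. Each $t_h^{2N}$ equals $0$ or $u^{2N}$. The elements of the table generate $B[u^{-1}]$ over $\C[u^{\pm1}]$. So there is a $d\geq1$, independent of $L$, such that each $u^dt_h$ is a polynomial in them and $u$. This polynomial has no constant term.

The elements $y,s,y',s',t,u,y'',s''$ generate the maximal ideal of $B/(u^L)$. They still do so after we multiply $s''$ by $\varepsilon$, $s$ by $\varepsilon^2$, and each $t_h$ by $\varepsilon^C$, where $\varepsilon\neq0$ and $C$ is a large integer. As $\varepsilon\to0$, the relations above and $u^L=0$, written in the rescaled generators, tend to the monomials
\begin{gather*}
y_i^{10},\ (y_i')^{10},\ (y_i'')^{10},\ sy_i,\ s'y_i,\ s'y_i',\ s''y_i'',\\
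s^{N+1},\ (s')^{N+1},\ (s'')^{N+1},\ t_h^{2N},\ u^dt_h,\ u^L .
\end{gather*}
Every component of $g\times\xi(y'',s'')$ is a linear combination of these monomials. By Lemma~\ref{relations} we obtain $g\times\xi\in\overline{\K(f\times\xi)}$.

\smallskip
\emph{The codimensions.} By \eqref{codim} it is enough to prove $\tau(g)<\tau(f)$. We have $\tau(\phi)=\frac9{10}pP$ and $\delta(\psi)=2NL$. So \eqref{T1} gives
\begin{equation}\label{tauf}
\tau(f)\geq18\,pP^2L .
\end{equation}

The equations $t_h^{2N}=u^dt_h$ define a reduced complete intersection curve. The last component of $\beta$ has order $L$ on the $u$-axis, and for large $L$ it has bounded order on the other branches. Thus $\delta(\beta)=L+O(1)$, and the kernel of $Q_\beta\to\C[u]/(u^L)$ has bounded dimension. The submodule of $T^1_\beta$ generated by the last basis vector has dimension at most $\delta(\beta)$. The quotient by it is a quotient of $\bigoplus_hQ_\beta/(2Nt_h^{2N-1}-u^d)$, which has bounded dimension. Hence $\tau(\beta)\leq L+O(1)$, and \eqref{T1} gives
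\begin{equation}\label{taug}
\tau(g)\leq\big(\tau(g_0)+(k+1)\delta(g_0)\big)L+O(1).
\end{equation}

The reduced curve $y_i^{10}=sy_i$ consists of the $s$-axis and $(P-1)/9$ other branches. On each of the latter $s$ has order $9$ and $\lambda(y)$ has order $1$. Therefore
\[
\rho:=\delta(\zeta)=N+1+\tfrac{10}9(P-1),\qquad \rho<\tfrac{100}9P,\qquad \rho-N<\tfrac{10}9P .
\]
Through the primed variables $Q_{g_0}$ is a $Q_\zeta$-module with $\rho$ generators, so $\delta(g_0)\leq\rho^2$. Divide $T^1_{g_0}$ by the two basis vectors belonging to the components which involve $\lambda$. The derivatives in $y_i$ and $y_i'$ then give
\[
\tau(g_0)\leq2\rho^2+\sum_i\dim\frac{Q_{g_0}}{\big(10(y_i')^9-s'\big)}+\sum_i\dim\frac{Q_{g_0}}{(10y_i^9-s-s')} .
\]

The ideal $(10(y_i')^9-s')$ of $Q_\zeta$ maps onto the maximal ideal of $\C[s']/((s')^{N+1})$, so its dimension is at least $N$. Hence each term of the first sum is at most $\rho(\rho-N)<\frac{1000}{81}P^2$.

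In a term of the second sum we have $y_i^{10}=0$, and so $(s+s')^2=0$. Its dimension is therefore at most twice that of
\[
Q_{g_0}/(s+s')=(D\otimes Q_\zeta)\big/\big(s(\lambda(y)-s^N)\big),
\]
where $s=-s'$ and $D$ is written in the variables $y$. In $D\otimes Q_\zeta$ the ideal $(s)$ has colength $P^2$. Eliminating $y_1$ shows that $(\lambda(y)-s^N)$ has colength at most $\rho P/10$. The colength of the product is at most the sum of these two. So each term of the second sum is less than $\frac{38}9P^2$.

Since $\frac{1000}{81}+\frac{38}9<16.6$ and $\rho^2<124P^2$, we get
\[
\tau(g_0)+(k+1)\delta(g_0)<\big(16.6\,p+124(k+3)\big)P^2<18\,pP^2 .
\]
Comparing \eqref{tauf} and \eqref{taug} for large $L$ completes the proof.
\end{proof}

Take the germs constructed for $k=0$, and append the same number of zero components to $f$ and $g$. The degeneration persists. The germ $g$ stays outside $\overline{\K f}$, because by Lemma~\ref{relations} deleting the new components maps the new orbit closure into the old one. So for this algebra $Q$ and this $\xi$, condition \eqref{cancel} fails in every relative dimension. Nevertheless Theorems~\ref{main} and~\ref{series} apply, with a nonzero constant.

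\begin{remark}
Theorem~\ref{counter} shows that no bound on $k$ independent of $Q$ and $\xi$ forces $\eta$ to be the largest component of $j^{-1}(\eta^\sharp)$. It does not show that the larger components contribute to $j^*[\eta^\sharp]$. We do not know whether the identity \eqref{rule} itself can fail for small $k$. By Theorem~\ref{main}, any error term has degree at least $l-a\delta$ and is supported on the germs with $\delta(g)>\delta$.
\end{remark}

\end{document}
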